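\documentclass[
    ,final
  ]
  {aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}

\begin{document}
\title{Removing the $u_v$--$d_v$ nuclear effect \\
       from neutrino measurements of $\sin^2 \theta_W$}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
We show that the nuclear modification difference $\Delta w_v$ between $u_v$
and $d_v$, a possible origin of the NuTeV anomaly, can be removed from
a neutrino measurement of $\sin^2\theta_W$ without being determined.
A $y$-weighted charged-current count is subtracted from the neutral-current
count at fixed hadronic energy. At leading twist, the neutrino-to-antineutrino
ratio of the result is independent of this energy for any nucleus.
This condition fixes $\sin^2\theta_W$ without parton distributions or flux
normalizations, and its $O(\alpha_s)$ correction vanishes. We calculate
the $O(\alpha_s^2)$, target-mass, and charm-mass corrections. Above 20 GeV,
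they leave a nuclear effect of at most $0.0021\max|\Delta w_v|$, compared
with $0.24\max|\Delta w_v|$ for the Paschos-Wolfenstein relation.
A second weight also cancels the slow-rescaling suppression of charm
production. The method needs higher statistics, and it does not give
a revised NuTeV value.
\end{abstract}
\maketitle

\section{Introduction}

Neutrino deep inelastic scattering measures the weak-mixing angle
$s_W^2\equiv\sin^2\theta_W$ far below the $Z$ pole. The NuTeV result on iron,
$0.2277\pm0.0013\,\text{(stat)}\pm0.0009\,\text{(syst)}$, exceeded
the expected $0.2227\pm0.0004$ by three standard deviations \cite{nutev}.
The measurement is modeled on the Paschos-Wolfenstein (PW) ratio of
neutral-current (NC) and charged-current (CC) cross sections \cite{pw}.
To first order in the flavor asymmetry of the target, it is
\cite{davidson,mm03}
\begin{equation}
R^- = \frac{\sigma_{NC}^{\nu}-\sigma_{NC}^{\bar\nu}}
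           {\sigma_{CC}^{\nu}-\sigma_{CC}^{\bar\nu}}
    = \frac12-s_W^2+\Big(1-\frac73 s_W^2+O(\alpha_s)\Big)
      \frac{\int dx\,x\,q_1}{\int dx\,x\,q_0},
\label{eqn:pw}
\end{equation}
where $q_{0,1}=(u^-+c^-)\pm(d^-+s^-)$ and $q^-=q-\bar q$.
The QCD corrections are known through $O(\alpha_s^3)$ \cite{mrv},
so the difficulty lies in $q_1$.

Kumano noted that $q_1$ changes if the nuclear modification factors of
$u_v$ and $d_v$ differ, $\Delta w_v=w_{u_v}-w_{d_v}\ne0$ \cite{sk02}.
A global fit by Hirai, Kumano, and Nagai gave
$\Delta(\sin^2\theta_W)=0.0004\pm0.0015$, with a warning that the error
might be too small \cite{hkn}. Nuclear data were later found to allow most
or all of the anomaly \cite{ep06}. An isovector mean-field model gives
a correction $-0.0019\pm0.0006$, and the error grows to $\pm0.0022$ when
charge-symmetry violation and $s-\bar s$ are included \cite{cbt,bclt}.
Short-range correlations \cite{yhx} and $A=3$ data \cite{jam} have also been
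studied. Nuclear structure is still regarded as the limitation of this type
of measurement \cite{ek26}.

The closest work to ours is by Kulagin \cite{kulagin}, who expressed
the NC function $xF_3^Z$ of an arbitrary target by the CC functions
$xF_3^{\nu}+xF_3^{\bar\nu}$ and $F_2^{\nu}-F_2^{\bar\nu}$, with QCD
corrections in the form of a convolution. Three obstacles separate that
relation from a measurement. It holds at given $x$ and $Q^2$, which
a NuTeV-type calorimeter does not measure in NC events. The small difference
$F_2^{\nu}-F_2^{\bar\nu}$ requires the relative $\nu/\bar\nu$ flux at about
the $10^{-3}$ level. The charm quark is taken to be massless.
We obtain a relation among event counts which avoids the first two
obstacles and has no $O(\alpha_s)$ correction, and then we include the charm
mass. We borrow the use of fixed hadronic energy from the low-$\nu$ flux
method \cite{csb}. The separation of CC structure functions by their $y$
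dependence is also standard \cite{bhm}.

\section{Weighted event counts for canceling the nuclear correction
         difference between $u_v$ and $d_v$}

We use the electroweak Born approximation and an unpolarized target with mass
$M$ per nucleon. The beam energy is $E$ and the energy transfer is $E_h$,
so that $y=E_h/E$ and $Q^2=2ME_hx$. With $Y_\pm=1\pm(1-y)^2$, the cross
section per nucleon is
\begin{equation}
\hat\sigma^{\nu,\bar\nu} \equiv \frac{\pi}{G_F^2M}
   \frac{d\sigma^{\nu,\bar\nu}}{dE_h}
 = \frac12\int dx\,\big[\,Y_+F_2-y^2F_L\pm Y_-\,xF_3\,\big].
\end{equation}
The definition $F_L\equiv(1+Mx/E_h)F_2-2xF_1$ absorbs the usual $Mxy/(2E)$
term. Boson propagators and the kinematic limit near $y=1$ are restored
at the end of this section. At fixed $E_h$, the $x$ integrals do not depend
on $E$. Because the NC structure functions are the same for the two beams,
we have
\begin{equation}
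\hat\sigma_{NC}^{\nu}-\hat\sigma_{NC}^{\bar\nu}=Y_-I_Z , \qquad
\hat\sigma_{CC}^{\nu}-\hat\sigma_{CC}^{\bar\nu}=Y_-I_3-Y_+I_2+y^2I_L ,
\label{eqn:diff}
\end{equation}
where $I_Z=\int dx\,xF_3^Z$,
$I_3=\frac12\int dx\,x(F_3^{\bar\nu}+F_3^{\nu})$, and
$I_{2,L}=\frac12\int dx\,(F_{2,L}^{\bar\nu}-F_{2,L}^{\nu})$.
We define a remainder ${\cal R}$ by
\begin{equation}
I_Z=\Big(\frac12-s_W^2\Big)I_3
   -\frac{s_W^2}{3}\Big(I_2-\frac54 I_L\Big)+{\cal R}.
\label{eqn:main}
\end{equation}
Our first step is to show that ${\cal R}=O(\alpha_s^2)$ for every target,
at leading twist and with four massless flavors.

Let $V^i$ and $A^i$ be the vector and axial currents formed with $\tau^i/2$
and summed over the two weak doublets, and let $V^0$ be formed with $1/2$.
The charged currents are $(V^1-A^1)\pm i(V^2-A^2)$, and the neutral current
is $(1-2s_W^2)V^3-\frac23s_W^2V^0-A^3$. If $F^{ij}$ denotes the $V^iA^j$
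interference in $F_3$, then $(F_3^{\nu}+F_3^{\bar\nu})/2=F^{11}+F^{22}$ and
\begin{equation}
F_3^Z=\Big(\frac12-s_W^2\Big)
  \bigg[\frac{F_3^{\nu}+F_3^{\bar\nu}}{2}
        +\big(2F^{33}-F^{11}-F^{22}\big)\bigg]-\frac23s_W^2F^{03}.
\label{eqn:exact}
\end{equation}
The combination $2F^{33}-F^{11}-F^{22}$ has rank two under the SU(2) group
acting on the doublets. It has no twist-two part, because quark bilinears
and gluon operators have rank zero or one. The functions $F^{03}$ and
$F_{2,L}^{\bar\nu}-F_{2,L}^{\nu}$ are $C$-odd third components of triplets
and are generation singlets, so they depend only on $q_1$. These are
properties of the operators, and no symmetry of the nuclear state is assumed.
With $a=\alpha_s(Q^2)/4\pi$, we thus have
\begin{equation}
2F^{03}=\big[C_3+O(a^3)\big]\otimes q_1 , \qquad
F_{2,L}^{\bar\nu}-F_{2,L}^{\nu}=2x\,C_{2,L}\otimes q_1 ,
\label{eqn:fact}
\end{equation}
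where $C_i$ are the crossing-odd nonsinglet coefficient functions \cite{mrv}.
The $O(a^3)$ term comes from $V^0$ attached to a closed quark loop, which
needs three gluons by Furry's theorem. Equations (\ref{eqn:exact}) and
(\ref{eqn:fact}) reproduce the relation of Ref. \cite{kulagin}.

We now define $f=(C_2-\frac54C_L)\otimes q_1$ and the fixed-$E_h$ moment
${\cal M}[g]=\int dx\,x\,g(x,2ME_hx)$, so that ${\cal M}[f]=I_2-\frac54I_L$.
Eliminating $q_1$ gives
\begin{equation}
2F^{03}=f+a\,k_1\otimes f+a^2k_2\otimes f+O(a^3).
\end{equation}
The one-loop coefficients obey $c_3^{(1)}-c_2^{(1)}=-2C_F(1+z)$ and
$c_L^{(1)}=4C_Fz$ with $C_F=4/3$ \cite{bbdm}. Therefore,
\begin{equation}
k_1(z)=C_F(3z-2), \qquad \int_0^1dz\,z\,k_1=0, \qquad
\int_0^1dz\,z\ln z\;k_1=\frac29 .
\label{eqn:k1}
\end{equation}
The moment ${\cal M}$ is not a Mellin moment, because $Q^2$ varies with $x$.
Substituting $x=\xi z$ in a convolution and writing
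$D=\partial/\partial\ln Q^2$, we obtain
\begin{align}
{\cal M}[k\otimes g]
 &=\int_0^1dz\,z\,k(z)\int d\xi\,\xi\,g(\xi,2ME_h\xi z) \nonumber\\
 &=\sum_{j\ge0}\frac{{\cal M}[D^jg]}{j!}\int_0^1dz\,z\ln^j\!z\;k(z).
\label{eqn:mom}
\end{align}
Each $D$ raises the order in $a$, so the sum is finite at each order.
The evolution equations give $D(af)=a^2(P_0\otimes f-\beta_0f)+O(a^3)$,
where $\beta_0=11-2n_f/3$ and $\int dz\,zP_0=-32/9$.
For $k=k_1$ and $g=af$, the $j=0$ term vanishes by Eq. (\ref{eqn:k1}),
and the $j=1$ term is $-\frac29(\beta_0+\frac{32}{9}){\cal M}[a^2f]+O(a^3)$.
Hence,
\begin{equation}
{\cal R}=-\frac{s_W^2}{3}\,\kappa\,{\cal M}[a^2f]+O(a^3), \qquad
\kappa=\int_0^1dz\,z\,k_2-\frac29\Big(\beta_0+\frac{32}{9}\Big).
\label{eqn:r2}
\end{equation}
No other constant coefficients in Eq. (\ref{eqn:main}) have this property.
The leading order fixes those of $I_3$ and $I_2$, since $q_0$ and $q_1$ are
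independent. The next order fixes the factor $5/4$, since
$I_L=\frac{16}{9}{\cal M}[af]+O(a^2)$ does not vanish.

Our second step is to turn Eq. (\ref{eqn:main}) into a relation among counts.
As in the PW relation, the two beams are taken to have the same spectrum
$\phi(E)$. Their normalizations $\Phi^\nu$ and $\Phi^{\bar\nu}$ are unknown.
The average over the spectrum at fixed $E_h$ is denoted by
$\langle\cdots\rangle$. We choose a weight $W(y)$ such that
\begin{equation}
\frac{\langle WY_-\rangle}{\langle Y_-\rangle}=\frac12-s_W^2, \qquad
\frac{\langle WY_+\rangle}{\langle Y_-\rangle}=\frac{s_W^2}{3}, \qquad
\frac{\langle Wy^2\rangle}{\langle Y_-\rangle}=\frac{5s_W^2}{12}.
\label{eqn:cond}
\end{equation}
The functions $Y_-$, $Y_+$, and $y^2$ are a basis of the quadratic
polynomials, and their Gram matrix is positive definite for a continuous
spectrum. There is thus a unique quadratic solution $W$, and it is linear
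in $s_W^2$. For each beam and each narrow bin of $E_h$, we form
\begin{equation}
X(E_h)=N_{NC}-\sum_{\text{CC events}}W(y).
\end{equation}
Its expectation value is proportional to
$\Phi\,\langle\hat\sigma_{NC}-W\hat\sigma_{CC}\rangle$.
Equations (\ref{eqn:diff}), (\ref{eqn:main}), and (\ref{eqn:cond}) give
$X^\nu/\Phi^\nu-X^{\bar\nu}/\Phi^{\bar\nu}\propto
\langle Y_-\rangle\,{\cal R}$. Apart from ${\cal R}$, the ratio
$X^\nu/X^{\bar\nu}$ equals $\Phi^\nu/\Phi^{\bar\nu}$ in every bin.
For any two bins, we then have
\begin{equation}
X^{\nu}(E_{h1})\,X^{\bar\nu}(E_{h0})=X^{\bar\nu}(E_{h1})\,X^{\nu}(E_{h0}).
\label{eqn:count}
\end{equation}
This quadratic equation for $s_W^2$ is our main relation. It contains
no parton distribution, neutron excess, $\alpha_s$, or flux normalization,
and it needs only $E_h$ for the NC events. The shape $\phi(E)$ can be taken
from low-$E_h$ CC events \cite{csb}. Normalizing the two beams to each other
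with those events would amount to assuming a value of $I_2$.
In Eq. (\ref{eqn:count}) the NC events do this instead, because their
cross sections become equal as $y\to0$ on any target.

The equation is not an identity in $s_W^2$. If $W$ is built with a trial
value $s_W^2+\delta$, then to first order
\begin{equation}
\frac12\ln\frac{X^\nu}{X^{\bar\nu}}
 \simeq\frac12\ln\frac{\Phi^\nu}{\Phi^{\bar\nu}}
 +B\Big(\delta+\frac{\cal R}{I_3}\Big), \qquad
B\simeq\frac{I_3/I_+}{g_+\langle Y_+\rangle/\langle Y_-\rangle-s_W^2/3}.
\label{eqn:slope}
\end{equation}
Only in evaluating this slope, we neglected $I_{2,L}$ against $I_3$ and used
the leading-order isoscalar sums
$\hat\sigma^\nu_{CC}+\hat\sigma^{\bar\nu}_{CC}=Y_+I_+$ and
$\hat\sigma^\nu_{NC}+\hat\sigma^{\bar\nu}_{NC}=g_+Y_+I_+$. Here
$I_+=\frac12\int dx\,(F_2^\nu+F_2^{\bar\nu})$ and
$g_+=\frac12-s_W^2+\frac{10}{9}s_W^4$. Two bins with different
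$\langle Y_-\rangle$ have different slopes and so determine $s_W^2$.
The remainder shifts the extracted value by
\begin{equation}
\Delta(\sin^2\theta_W)
 =-\frac{B_1({\cal R}/I_3)_1-B_0({\cal R}/I_3)_0}{B_1-B_0}.
\end{equation}
In the following, bin 0 is taken at $y\ll1$. Then $B_0\to0$, and the shift
is $-{\cal R}/I_3$ evaluated in bin 1.

The propagators and the limit $1-y\gtrsim Mx/(2E_h)$ are known functions of
$x$ and $y$. Since $x$ is measured in CC events, they can be included in
the NC and CC averages, with Eq. (\ref{eqn:cond}) imposed at each $x$.
The four integrals then acquire a common factor $h(x)$. This does not affect
the $I_3$ term, which cancels at each $x$ by Eq. (\ref{eqn:exact}).
In the other term, $\int dz\,z\,k_1(z)\,h(\xi z)$ leaves corrections of
relative order $aM/E_h$ and $aQ^2/M_Z^2$. If the two spectra differ, dividing
each NC count by its own $\langle Y_+\rangle$ still cancels $F_2^Z$. One must
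then correct for $F_L^Z$ times the difference of
$\langle y^2\rangle/\langle Y_+\rangle$ between the beams.

\section{Results}

We first evaluate $\kappa$. The second moments of the crossing-even two-loop
coefficients are \cite{lrv,mr07}
\begin{gather}
c_2^{(2)}=17.694-5.333\,n_f, \qquad c_L^{(2)}=56.755-4.543\,n_f, \nonumber\\
c_3^{(2)}=-47.077-0.099\,n_f .
\end{gather}
The even-minus-odd differences are $-0.450$, $-0.269$, and $-0.114$,
respectively. The first two are the second moments of Eq. (2.9) in
Ref. \cite{mrv}, and the last is given in its Eq. (3.3). Because
$\int dz\,z\,k_1=0$, the moment of $k_2$ is the crossing-odd combination
$c_3^{(2)}-c_2^{(2)}+\frac54c_L^{(2)}=6.17-0.444\,n_f$. We obtain
\begin{equation}
\kappa=2.94-0.296\,n_f\simeq1.8 \quad (n_f=4).
\end{equation}
For $\alpha_s=0.25$ and $s_W^2=0.2227$, the shift is
$5\times10^{-5}\,I_2/I_3$, whereas Eq. (\ref{eqn:pw}) gives
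$-0.48\,I_2/I_3$. This suppression applies equally to $\Delta w_v$,
the neutron excess, charge-symmetry violation, and $s-\bar s$.
Since $\kappa$ is small through a cancellation, the $O(a^3)$ term need not be
smaller than the $O(a^2)$ term.

Next, we include the target mass. Let $\mu=Mx/(2E_h)$, $\xi=x(1-\mu)$, and
$H(x)=\int_xdx'\,q_1(x')/x'$. To first order in $\mu$ and zeroth order
in $a$, the standard formulas \cite{gp76,tmc} give the $q_1$ terms
\begin{align}
F_2&=x(1-5\mu)\,q_1(\xi)+6\mu xH, \nonumber\\
xF_3&=x(1-3\mu)\,q_1(\xi)+2\mu xH, \nonumber\\
2xF_1&=x(1-\mu)\,q_1(\xi)+2\mu xH.
\end{align}
With our definition of $F_L$, they imply $F_L=\mu x(4H-2q_1)$ and
$xF_3-F_2+\frac54F_L=\frac14F_L$. Using
$\int dx\,x^2H=\frac13\int dx\,x^2q_1$, we find the contributions
\begin{equation}
\delta I_L=-\frac{M}{3E_h}\int dx\,x^2q_1, \qquad
{\cal R}_M=\frac{s_W^2M}{36E_h}\int dx\,x^2q_1 .
\label{eqn:rm}
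\end{equation}

The charm mass is included at leading order by slow rescaling
\cite{gp76,barnett}, with $c^-=0$. The struck quark carries the fraction
$x+\lambda$, where $\lambda=m_c^2/(2ME_h)$ is a constant within a bin.
For $q_c=|V_{cd}|^2d^-+|V_{cs}|^2s^-$, the charm term of the CC difference
changes from $2\int_0d\xi\,\xi\,q_c$ to
$2\int_\lambda d\xi\,(\xi-y\lambda)\,q_c$. The change is $-2p-2y\lambda n$,
where
\begin{equation}
p=\int_0^\lambda d\xi\,\xi\,q_c(\xi), \qquad
n=\int_\lambda d\xi\,q_c(\xi).
\end{equation}
Since $2=Y_++Y_-$ and $2y=Y_-+y^2$, this corresponds to
$\delta I_3=-p-\lambda n$, $\delta I_2=p$, and $\delta I_L=-\lambda n$.
The NC difference is unchanged, so that
\begin{equation}
{\cal R}_c=\Big(\frac12-\frac23s_W^2\Big)\,p
          +\Big(\frac12-\frac{7}{12}s_W^2\Big)\,\lambda n, \qquad
|{\cal R}_c|\le0.371\,\lambda\int d\xi\,|q_c| .
\label{eqn:rc}
\end{equation}
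Because $\int d\xi\,s^-=0$, the strange asymmetry enters only through
the region $\xi<\lambda$.

We can now bound the effect of $\Delta w_v$ without parametrizing it.
In the convention of Ref. \cite{hkn}, $u_v^A=w_{u_v}u_0$ and
$d_v^A=w_{d_v}d_0$, where $u_0=(Zu_v+Nd_v)/A$ and $d_0=(Zd_v+Nu_v)/A$ are
positive and $\int dx\,(u_0+d_0)=3$. Relative to a flavor-independent
modification with the same $u_v^A+d_v^A$, the distributions change by
\begin{equation}
\delta u_v^A=-\delta d_v^A=\Delta w_v\,\frac{u_0d_0}{u_0+d_0}, \qquad
|\delta d_v^A|\le\frac14\,|\Delta w_v|\,(u_0+d_0).
\label{eqn:var}
\end{equation}
We take $E_h\ge20$ GeV and $m_c=1.3$ GeV, so that $\lambda\le0.045$.
The other inputs are $|V_{cd}|^2=0.051$, $\alpha_s\le0.5$, and
$\int dx\,x^2(u_0+d_0)\le\int dx\,x(u_0+d_0)\simeq I_3\simeq0.35$.
In units of $\max|\Delta w_v|$, Eqs. (\ref{eqn:r2}), (\ref{eqn:rm}), and
(\ref{eqn:rc}) then contribute at most $0.00011$, $0.00015$, and $0.00183$
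to the shift. The calculated terms satisfy
\begin{equation}
|\Delta(\sin^2\theta_W)|\le0.0021\,\max|\Delta w_v|
\label{eqn:bound}
\end{equation}
for any shape of $\Delta w_v$. Inserting Eq. (\ref{eqn:var}) into
Eq. (\ref{eqn:pw}) gives the coefficient $0.24$ instead. For example,
an unknown difference of up to 5\% at every $x$ leaves an uncertainty of
about $0.0001$. The corresponding uncertainty for the NuTeV observable is
$\pm0.0015$ from the fit \cite{hkn} and $\pm0.0006$ within the mean-field
model \cite{bclt}.

The part of ${\cal R}_c$ that does not depend on $\Delta w_v$ is
the ordinary $d_v\to c$ threshold correction. It can reach $0.004$ in
$s_W^2$ at $E_h=20$ GeV, and it must be applied, as for the PW ratio.
Its $O(\lambda)$ term can also be eliminated, because the CC events
measure it. The contributions to $I_L$ found above give
$\lambda n={\cal M}[(\frac{16}{9}a-\frac{Mx}{3E_h})f]-I_L$.
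Substituting this into ${\cal R}_c$ and adding ${\cal R}_M$, we obtain
\begin{align}
I_Z={}&\Big(\frac12-s_W^2\Big)(I_3-I_L)-\frac{s_W^2}{3}I_2
       +\Big(\frac12-\frac23s_W^2\Big)\,p \nonumber\\
 &+{\cal M}\bigg[\bigg\{\Big(\frac89-\frac{28}{27}s_W^2\Big)a
   -\Big(\frac16-\frac29s_W^2\Big)\frac{Mx}{E_h}\bigg\}f\bigg],
\label{eqn:nocharm}
\end{align}
up to terms of second order in $a$, $M/E_h$, and $\lambda$. Except for $p$,
the right-hand side is again a weighted CC count, now with an $x$-dependent
weight, and Eq. (\ref{eqn:count}) applies. The charm mass and the parton
distributions remain only in $p$, the momentum carried by $q_c$ below
the charm threshold. It falls as $E_h^{-3/2}$ if $q_c\sim\xi^{-1/2}$ at
small $\xi$.

These cancellations have a statistical cost, which we estimate for an ideal
detector and equal fluxes. With $N_{CC}$ events in a bin, summed over both
beams, Poisson statistics and the approximations of Eq. (\ref{eqn:slope})
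give
\begin{equation}
\text{Var}\Big(\frac12\ln\frac{X^\nu}{X^{\bar\nu}}\Big)
 =\frac{\langle Y_+\rangle\,
        \big(g_+\langle Y_+\rangle+\langle W^2Y_+\rangle\big)}
       {N_{CC}\,\big(g_+\langle Y_+\rangle
                     -s_W^2\langle Y_-\rangle/3\big)^2}.
\end{equation}
As an example, let $\phi\propto E^{-2}$ above an energy $E_0$, and let
$I_3/I_+=2/3$, which corresponds to
$\sigma_{CC}^{\bar\nu}/\sigma_{CC}^{\nu}=1/2$. The two bins contain $N_1$ and
$N_0$ CC events. For $E_{h1}\ge E_0$, the average is uniform on $0<y<1$,
and Eq. (\ref{eqn:cond}) gives
\begin{equation}
W(y)=-\frac92+26y-25y^2+\frac{s_W^2}{3}\,(40-238y+235y^2).
\end{equation}
Then $\langle W^2Y_+\rangle=0.567$, the variance is $8.7/N_1$, and
$B_1=1.13$. In bin 0, the average is uniform on $0<y<y_0=E_{h0}/E_0\ll1$.
The third condition in Eq. (\ref{eqn:cond}) may be dropped there, with
an error of order $y_0I_L$. The solution linear in $y$ is
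$W=6(\frac12-s_W^2)(y/y_0-\frac12)+O(y_0)$, and its variance is $5.1/N_0$.
The statistical error of $s_W^2$ is therefore
\begin{equation}
\sqrt{6.8/N_1+4.0/N_0}\, ,
\end{equation}
compared with $\sqrt{3.7/N_1}$ for the PW ratio with exactly known fluxes.
It is $0.0010$ for $10^7$ events per bin and $0.0003$ for $10^8$ events.
For Eq. (\ref{eqn:nocharm}), the third ratio in Eq. (\ref{eqn:cond}) becomes
$s_W^2-\frac12$ at leading order, and $6.8$ is replaced by $48$.

Equation (\ref{eqn:bound}) covers only the terms calculated here.
We have not calculated higher twists, the region $Q^2\lesssim1$ GeV$^2$
($x\lesssim0.03$ at $E_h=20$ GeV), or QCD corrections to the mass terms.
For the $u$ and $d$ currents, Eq. (\ref{eqn:exact}) shows that
nonperturbative effects enter in two places. One is the rank-two term, which
vanishes for a single nucleon by isospin symmetry. The other is a mismatch
between $2F^{03}$ and $f$, which is multiplied by $s_W^2/3$.
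With $|I_2|/I_3\simeq0.023$ for the NuTeV target \cite{mm03}, a mismatch of
10\% would shift $s_W^2$ by $0.0002$. Such effects can be tested, because
$X^\nu/X^{\bar\nu}$ must be the same in all $E_h$ bins. Electroweak radiative
corrections and detector effects have to be included as in any measurement.

The published NuTeV ratios do not contain the weighted counts, so we cannot
say how much of the anomaly is due to $\Delta w_v$. A high-statistics
experiment using Eq. (\ref{eqn:count}) could test the NuTeV value on iron,
or on any other nucleus, without knowing $\Delta w_v$.

\end{document}
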